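# Stationary complexes of arbitrary shape in a sea of radiation modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all bounded stationary solutions of the coupled nonlinear Schrödinger equations for a Kerr medium, with any number of incoherent components and either sign of nonlinearity. An intensity profile occurs if and only if the reflection coefficient of the waveguide it induces obeys one explicit inequality. Every smooth localized profile occurs above a minimum background, which we calculate exactly. The known multisoliton complexes are the reflectionless special case.

## I. Introduction

A partially coherent beam in a slow nonlinear medium creates a waveguide and travels in its modes. The beam is stationary when the mode intensities add up to the profile that created the waveguide. If only bound modes are populated, the result in a Kerr medium is a multisoliton complex (MSC). If radiation modes are populated too, the beam rests on a background, and one may ask which shapes it can then have.

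Sukhorukov, Ankiewicz and Akhmediev [1] constructed MSCs on a background with an arbitrary angular spectrum, extending earlier solutions with a sech² profile [2]. Their stationary waveguides are the reflectionless potentials of Kay and Moses [3]. General soliton formulas for finitely many components are given in Refs. [4], and periodic and quasi-periodic solutions in Refs. [5]. Guo, Luo and Wei [6] recently classified the finite-power stationary states of finitely many focusing components. The stationary profiles in these works are reflectionless or finite-gap potentials, and depend on finitely many parameters.

In plasma physics, Bernstein, Greene and Kruskal [7] showed that an almost arbitrary potential can be made self-consistent by choosing the particle distribution. For the wave problem, particular solutions and semiclassical expansions of this kind are known [8]. The obstacle is that mode populations must be nonnegative. The trace formula of Deift and Trubowitz [9], for example, expands a short-range potential in squared modes, but with complex weights.

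In this work we solve the stationary problem completely. Let $I(x)$ be bounded and continuous, and let $s=+1$ for a focusing medium and $s=-1$ for a defocusing one. Let $E_0$ be the bottom of the spectrum of $-d^2/dx^2-2sI$, and $\rho(E)$ the modulus of its reflection coefficient. We prove that *$I$ is a stationary intensity profile if and only if*

$$D\equiv\frac2\pi\int_{E_0}^\infty\arcsin\rho(E)\,dE\;\le\;-sE_0 ,\tag{1}$$

and we list all solutions with that intensity. We then add moving solitons, which recovers the solutions of Ref. [1] as a special case. Finally, we determine which localized profiles a prescribed sea of radiation can carry. To our knowledge, criterion (1) and its consequences for reflecting waveguides are new.

## II. Model equations and their properties

We write the model of Ref. [1] as

$$iu_z+\tfrac12u_{xx}+s\|u\|^2u=0 .\tag{2}$$

Here $u$ takes values in a separable Hilbert space, so the components may form a finite set, a sequence or a continuum. Inner products are antilinear in the first argument.

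A *stationary solution* is $u=e^{-iAz/2}f(x)$, where $A$ is self-adjoint, $f$ is bounded and continuous, and

$$-f''+Wf=Af,\qquad W=-2sI,\qquad I=\|f\|^2 .\tag{3}$$

Equation (3) is required to hold classically after applying the spectral projector $P(X)$ of $A$, for every bounded Borel set $X$. We identify solutions that differ by a unitary rotation of the closed span of their values.

No profile is lost by this definition. Suppose that a bounded, uniformly continuous weak solution has an intensity independent of $z$. Average $\langle u(x,z+t),u(x',z'+t)\rangle$ over long intervals of $t$. By the Arzelà–Ascoli theorem, a subsequence converges to a continuous positive definite kernel that is invariant under shifts in $z$. This kernel has the same diagonal and solves the same linear equation. By the theorems of Kolmogorov and Stone, it comes from a stationary solution.

Let $Y=(y_1,y_2)^T$, where $y_1,y_2$ solve $-y''+Wy=Ey$ with data $(1,0)$ and $(0,1)$ at $x=0$. The Gram matrix of $P(X)f(x)$ and its $x$-derivative defines a nonnegative matrix measure

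$$S_x=\Sigma_x+iJ\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Here $\Sigma_x$ is real and symmetric. The current $J$ is a Wronskian and does not depend on $x$. We omit the subscript at $x=0$. Since

$$\langle u(x,z),u(x',z')\rangle=\int e^{iE(z-z')/2}\,Y(x,E)^TS(dE)\,Y(x',E),$$

the measure $S$ determines the solution. In particular,

$$I(x)=\int\nu_x(dE),\qquad \nu_x=(\Sigma_x)_{11}=Y(x,E)^T\,\Sigma\,Y(x,E).\tag{4}$$

Conversely, suppose that $I$ is bounded and continuous and that $S\ge0$ satisfies (4). Take the space $L^2(S)$, let $A$ be multiplication by $E$, and put $f(x)=Y(x,\cdot)$. This solves (3), and $f$ is continuous because both $Y(x,E)$ and $\|f(x)\|$ are. The problem is therefore to solve (4) with $S\ge0$.

We need some standard facts about $H=-d^2/dx^2+W$ [10]. For $\zeta$ outside the spectrum there are solutions $\psi_\pm$ which decay exponentially at $\pm\infty$ and grow exponentially at the other end. With $\psi_\pm=y_1\pm m_\pm y_2$, the diagonal Green function is

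$$g(x,\zeta)=-\frac{\psi_+\psi_-}{m_++m_-}=Y^TMY,\qquad M=\frac{-1}{m_++m_-}\begin{pmatrix}1&\frac{m_+-m_-}2\\ \frac{m_+-m_-}2&-m_+m_-\end{pmatrix}.\tag{5}$$

It is bounded in $x$ and positive for $\zeta<E_0$. The functions $m_\pm$, $g$ and $M$ are Herglotz functions, that is, analytic with nonnegative imaginary part for $\operatorname{Im}\zeta>0$. Their boundary values are finite almost everywhere (a.e.), and those of a nonzero scalar Herglotz function are nonzero a.e. The resolvent expansion gives

$$g(x,-\kappa^2)=\frac1{2\kappa}\Big[1+\frac{sI(x)}{\kappa^2}+o(\kappa^{-2})\Big],\qquad\kappa\to\infty .\tag{6}$$

The modulus of the reflection coefficient is defined by [11]

$$\rho=\left|\frac{m_++\overline{m_-}}{m_++m_-}\right|\le1,\qquad \alpha=\arcsin\rho ,\tag{7}$$

with boundary values taken at real $E$. It equals $1$ a.e. in spectral gaps. For short-range potentials it is the usual $|r(k)|$ on the continuous spectrum.

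Direct calculation gives $\det M=-1/4$ and $2\operatorname{Re}(M_{11}\overline{M_{22}})-2|M_{12}|^2=1/2-\rho^2$. Expanding $\det(aM-\bar a\overline M)$, we obtain for any complex $a$

$$\det\operatorname{Im}(aM)=\tfrac14\big[(\operatorname{Re}a)^2-\rho^2|a|^2\big].\tag{8}$$

Now fix a real $E$ at which the boundary values exist, and consider the nonzero numbers $v^TMv$ with real $v$. Their arguments lie in $[0,\pi]$.

- If $\rho<1$, Eq. (8) shows that $\operatorname{Im}(e^{i\theta}M)$ is positive definite for $|\theta|<\pi/2-\alpha$ and singular at both endpoints.
- If $\rho=1$, this matrix is indefinite for all small $\theta\ne0$.

In both cases

$$\inf_v\arg v^TMv=\frac\pi2-\alpha,\qquad\sup_v\arg v^TMv=\frac\pi2+\alpha .\tag{9}$$

For $E>E_0$ every real solution has a zero, because a positive solution would imply $H\ge E$. Hence $Y(x,E)$ points along every line of $\mathbb R^2$ as $x$ varies. By continuity, *for a.e. $E>E_0$ the bounds (9) are also the infimum and supremum of $\arg g(x,E+i0)$ over rational $x$ with $g\neq0$.* Thus $D$ is the integral over $E$ of the oscillation in $x$ of $\xi=\pi^{-1}\arg g$, the xi function of Gesztesy and Simon [12].

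## III. Explicit form of all stationary solutions

Consider any stationary solution. The integral $\int I\,dx/(1+x^2)$ is finite. By (4), for $\operatorname{tr}\Sigma$-a.e. $E$ some nonzero solution is therefore square integrable with this weight. This is impossible for $E<E_0$, so $\Sigma$ is supported in $[E_0,\infty)$. On that set, solutions obey

$$|y'(x)|^2\le{\rm const}\,(1+|E|)\int_x^{x+1}|y|^2 ,$$

so $\int\operatorname{tr}\Sigma_x(dE)/(1+|E|)$ is bounded in $x$. We can thus define

$$L(x,\zeta)=\int\frac{\Sigma_x(dE)}{E-\zeta}+\begin{pmatrix}s&0\\0&s\zeta+I(x)\end{pmatrix}.\tag{10}$$

For finitely many components this is the familiar Lax matrix of the Garnier system [5].

The first step is to relate $L$ to the Green function. Cut the integral off at $E=n$, and replace $I$ in (10) by $I_n=\nu_x([E_0,n])$. Differentiating and using $sW=-2I$, we find

$$L_{11}'=2L_{12},\qquad L_{12}'=L_{22}+(W-\zeta)L_{11}+2(I-I_n),\qquad L_{22}'=2(W-\zeta)L_{12}.$$

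In the integrated form of these equations, dominated convergence removes the cutoff and the term $I-I_n$. The limiting system is the one obeyed by products of two solutions at energy $\zeta$. Hence $L_{11}$ is a combination of $\psi_+^2$, $\psi_-^2$ and $g$. It is bounded in $x$, which excludes the first two. Therefore

$$\Phi(x,\zeta)\equiv s+\int\frac{\nu_x(dE)}{E-\zeta}=c(\zeta)\,g(x,\zeta),\qquad L(0,\zeta)=c(\zeta)M(\zeta),\tag{11}$$

with $c$ independent of $x$. Since $\Phi(x,-\kappa^2)=s+I(x)/\kappa^2+o(\kappa^{-2})$, Eq. (6) gives

$$c(-\kappa^2)=2s\kappa\,[1+o(\kappa^{-2})].\tag{12}$$

The second step is to determine the phase of $c$. In the upper half-plane, $\Phi$ and $g$ are nonzero and have arguments in $[0,\pi]$. So $\theta=\arg\Phi-\arg g$ is a bounded harmonic branch of $\arg c$. By continuity it is the same branch for all $x$.

Its boundary values satisfy $0\le\theta+\arg g(x,E+i0)\le\pi$ for all rational $x$. By (9), $|\theta|\le\pi/2-\alpha$ for a.e. $E>E_0$. Equivalently, the function $\eta=1/2+s\theta/\pi$ obeys

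$$\frac{\alpha(E)}\pi\le\eta(E)\le1-\frac{\alpha(E)}\pi,\qquad E>E_0 .\tag{13}$$

Below $E_0$, $g$ is positive and $\Phi$ is real and nondecreasing, starting from $s$. For $s=+1$ this gives $\theta=0$. For $s=-1$ there is an $E_*\le E_0$ such that $\theta=\pi$ below $E_*$ and $\theta=0$ between $E_*$ and $E_0$. Put

$$c_0=2(E_0-\zeta)^{1/2}\quad(s=+1),\qquad c_0=2(\zeta-E_*)(E_0-\zeta)^{-1/2}\quad(s=-1).$$

The function $h=s\ln(c/c_0)$ has a bounded imaginary part, with boundary values $\pi\eta\ge0$ above $E_0$ and zero below. It tends to zero as $\zeta\to-\infty$, by (12). The Poisson formula and monotone convergence then give

$$c(\zeta)=c_0(\zeta)\exp\Big[s\int_{E_0}^\infty\frac{\eta(E)\,dE}{E-\zeta}\Big],\tag{14}$$

and $\int\eta\,dE=\lim\kappa^2h(-\kappa^2)$. Evaluating this limit with (12), we obtain

$$\begin{aligned}2\textstyle\int\eta\,dE&=-E_0&&(s=+1),\\ 2\textstyle\int\eta\,dE&\le E_0,\quad E_*=\tfrac12E_0+\textstyle\int\eta\,dE&&(s=-1).\end{aligned}\tag{15}$$

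We call a measurable $\eta$ *admissible* if it satisfies (13) and (15). For such a function $D\le2\int\eta\,dE\le-sE_0$. This proves that (1) is necessary.

The third step is to reverse the argument. Let $I$ be any bounded continuous real function satisfying (1). An admissible $\eta$ exists. For $s=-1$ take $\eta=\alpha/\pi$. For $s=+1$ increase this function until (15) holds, which is possible because $\int(1-2\alpha/\pi)\,dE=\infty$.

Given any admissible $\eta$, define $c$ by (14); it satisfies (12). Put $c_1=c$ for $s=+1$ and $c_1=c/(\zeta-E_*)$ for $s=-1$. The boundary values of $\arg c_1$ vanish below $E_0$, and have modulus at most $\pi/2-\alpha$ above it.

By (9), for each real $v\neq0$ the bounded harmonic function $\arg c_1+\arg v^TMv$ has boundary values in $[0,\pi]$. It therefore lies in $[0,\pi]$ everywhere. So $c_1M$ is a matrix Herglotz function, and its measure is supported in $[E_0,\infty)$. For $s=-1$, passing from $c_1M$ to $cM$ multiplies this measure by $E-E_*\ge0$. For both signs, the weak limit

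$$\Sigma(dE)=\lim_{\varepsilon\downarrow0}\frac1\pi\operatorname{Im}\big[cM\big](E+i\varepsilon)\,dE\tag{16}$$

is therefore nonnegative.

The same boundary argument applies to $\arg c+\arg g(x,\cdot)$. Above $E_0$ we use (9), and below $E_0$ we use $g>0$ and $\arg c\in\{0,\pi\}$. Hence $cg$ is a Herglotz function for every $x$. Because $Y$ is entire and real on the real axis, Stieltjes inversion shows that its measure is $Y^T\Sigma Y$.

By (6) and (12), $cg=s+I(x)/\kappa^2+o(\kappa^{-2})$ at $\zeta=-\kappa^2$. The total mass of that measure is thus $I(x)$, which is Eq. (4). Any current with $S\ge0$ now gives a solution, and $J=0$ is always allowed. This completes the derivation.

*A bounded continuous function $I$ is a stationary intensity profile if and only if (1) holds. The solutions with this intensity correspond one-to-one to pairs $(\eta,J)$, where $\eta$ is admissible, $\Sigma$ is given by (14) and (16), and $J$ is a real measure with $J^2\le\det\Sigma$.* The last inequality refers to densities with respect to a common dominating measure.

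For a periodic profile, $\rho=0$ in the bands and $\rho=1$ in the gaps. Criterion (1) then says that *the total length of the gaps must not exceed $-sE_0$*. The ordinary cn wave for $s=+1$ and the sn wave for $s=-1$ attain equality.

## IV. Interaction with moving solitons

Any number of solitons can be added to any of these states. We use the standard binary Darboux transformation [13], so only self-consistency has to be checked.

Choose $\zeta_1,\dots,\zeta_N$ outside $[E_0,\infty)$ and a positive definite $N\times N$ matrix $C$. Let $\varphi$ be the row with entries $\varphi_j=\psi_-(x,\zeta_j)e^{-i\zeta_jz/2}$, and set

$$\Omega=C+\int_{-\infty}^x\varphi^\dagger\varphi,\qquad q_j=\int_{-\infty}^x\overline{\varphi_j}\,u,\qquad\chi=\varphi\,\Omega^{-1},\qquad\tilde u=u-\sum_j\chi_jq_j .\tag{17}$$

Then $\tilde u$ and $\chi_j$ solve $2i\partial_z=-\partial_x^2+\widetilde W$, where $\widetilde W=W-2\partial_x^2\ln\det\Omega$.

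For a solution $y$ at energy $E$ we have $(y\varphi_j'-y'\varphi_j)'=(E-\zeta_j)y\varphi_j$. Integrating this with the same cutoff as before gives

$$\langle q_j,u\rangle=(L_{11}-s)\varphi_j'-L_{12}\varphi_j+i\varphi_j\int\frac{J(dE)}{E-\zeta_j}.$$

Now $L_{11}=cg$, $L_{12}=cg'/2$ and $g\psi_-'-g'\psi_-/2=\psi_-/2$. Hence

$$\langle q_j,u\rangle=\lambda_j\varphi_j-s\varphi_j',\qquad\lambda_j=\frac{c(\zeta_j)}2+i\int\frac{J(dE)}{E-\zeta_j}.\tag{18}$$

Differentiating $\langle q_j,q_l\rangle$ in $x$, using (18) and integrating from $-\infty$, we find

$$\langle q_j,q_l\rangle=(\lambda_j+\overline{\lambda_l})(\Omega-C)_{lj}-s\,\varphi_j\overline{\varphi_l}.$$

Substitute both relations into $\|\tilde u\|^2$ and use $\chi\Omega=\varphi$. With $B_{lj}=(\overline{\lambda_l}+\lambda_j)C_{lj}$, the result is

$$\|\tilde u\|^2+\chi B\chi^\dagger=I+s\big[2\operatorname{Re}(\varphi'\chi^\dagger)-(\varphi\chi^\dagger)^2\big]=I+s\,\partial_x^2\ln\det\Omega .\tag{19}$$

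The right-hand side is $-s\widetilde W/2$. Therefore *whenever $B\ge0$, the field $(\tilde u,\chi B^{1/2})$ is a global solution of (2) with $N$ additional components.* For diagonal $C$ the condition is $\operatorname{Re}\lambda_j\ge0$.

For a uniform sea of intensity $I_b$ and angular spectrum $R$, we have $\psi_-=e^{k_jx}$ and $\lambda_j=sk_j+\int R(d\mu)/(k_j-i\mu)$. The choice $C=\operatorname{diag}(1/2\operatorname{Re}k_j)$ reproduces the solutions of Ref. [1]. Their scaling coefficients are

$$|U_j|^2=B_{jj}=s+\int\frac{R(d\mu)}{|k_j-i\mu|^2}.$$

## V. Localized modulation of the background

Let $I=I_b+\delta I$, where $\delta I$ is continuous, tends to zero at infinity, and satisfies $\int(1+|x|)|\delta I|\,dx<\infty$. Let $r(k)$ be the reflection coefficient of the potential $-2s\,\delta I$, and $-\kappa_1^2$ its lowest eigenvalue. If there is no bound state, put $\kappa_1=0$. Then

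$$E_0=-\kappa_1^2-2sI_b,\qquad D=\kappa_1^2+\frac4\pi\int_0^\infty k\arcsin|r|\,dk .$$

By (1), *the profile is stationary on some sea of intensity $I_b$ if and only if*

$$I_b\ge\frac{1-s}2\,\kappa_1^2+\frac2\pi\int_0^\infty k\arcsin|r(k)|\,dk .\tag{20}$$

For a Schwartz function $\delta I$, the coefficient $r$ decays faster than any power [9], so this threshold is finite. *Every such shape occurs, in both kinds of media.*

Next we identify the sea. From here on, $E$ and $\zeta$ are counted from the continuum edge $-2sI_b$, so that $E=k^2$. Move the origin in (11) to a point $a$ and let $a\to\pm\infty$. The matrix $M$ tends to its free value, and

$$L(a,\zeta)\to\Lambda(\zeta)\operatorname{diag}(1,\zeta),\qquad\Lambda=\frac{c}{2\sqrt{-\zeta}} .$$

The function $\Lambda$ is a limit of Herglotz functions, and (12) gives $\Lambda(-\kappa^2)=s+I_b/\kappa^2+o(\kappa^{-2})$. Its measure $\nu$ therefore has mass $I_b$, and $\Sigma_a\to\operatorname{diag}(\nu,E\nu)$ on compactly supported test functions.

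Positivity of $S_a$ implies that $\nu$ is supported on $E\ge0$ and that $|J|\le\sqrt E\,\nu$. So there is a unique measure $R\ge0$ such that $\nu$ and $J$ are the images of $R$ and $\mu R$ under $\mu\mapsto\mu^2$. No mass escapes to large $E$, because $I(a)\to I_b$. Consequently

$$\langle f(a+x),f(a+x')\rangle\to\int e^{i\mu(x'-x)}R(d\mu).$$

Thus $R$ is the angular spectrum of the sea, and it is the same on both sides. Equation (11) becomes

$$\Phi=2\sqrt{-\zeta}\,\Lambda\,g,\qquad\Lambda(\zeta)=s+\int\frac{R(d\mu)}{\mu^2-\zeta}.\tag{21}$$

We now regard $R$ as prescribed, and write $R(k)$ for the density of its absolutely continuous part. The pole of $g$ shows that a bound state at $-\kappa_j^2$ carries the power $2\kappa_j\Lambda(-\kappa_j^2)$. It is therefore necessary that

$$\Lambda(-\kappa_1^2)\ge0\quad\text{if a bound state exists.}\tag{22}$$

At $E=k^2$ we have

$$c=-2ik\Lambda,\qquad\operatorname{Im}\Lambda=\pi\frac{R(k)+R(-k)}{2k},\qquad\frac{dJ}{dE}=\frac{R(k)-R(-k)}2 .$$

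Equations (8) and (16) then give $\det(dS/dE)=R(k)R(-k)-k^2|r\Lambda|^2/\pi^2$. So it is also necessary that

$$|r(k)|\,|\Lambda(k^2+i0)|\le\frac\pi k\sqrt{R(k)R(-k)}\quad\text{for a.e. }k>0 .\tag{23}$$

Conversely, assume (22) and (23), and put $c=2\sqrt{-\zeta}\,\Lambda$. Condition (23) implies $\operatorname{Im}\Lambda\ge|r\Lambda|$, so $|\arg c|\le\pi/2-\alpha$ for $E>0$. Since $\Lambda$ increases along the negative axis, (22) gives $\arg c=0$ on $(-\kappa_1^2,0)$. Below $-\kappa_1^2$ the phase has the form found in Sec. III, and (12) holds. Hence $c$ has the form (14) with an admissible $\eta$, and $\Sigma\ge0$ solves (4).

It remains to check that $S\ge0$ for the current defined by $R$. For the absolutely continuous part this is (23). The singular part of $J$ is carried by the singular part $\nu_{\rm s}$ of $\nu$ on $E>0$.

Here we use Poltoratski's theorem [14]. It states that, for finite measures $\sigma$ and $\nu\ge0$, the ratio of their Cauchy transforms at $E+i\varepsilon$ tends to $d\sigma/d\nu$ at $\nu_{\rm s}$-a.e. $E$. At these points $|\Lambda|\to\infty$, so the constants $s$ in $\Phi$ and $\Lambda$ do not affect the ratio.

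The boundary values of $g$ exist at every $E>0$ for a short-range potential. Thus (21) gives $d\nu_x/d\nu=-2ikg(x,E+i0)$ for all rational $x$, and so $d\Sigma/d\nu=-2ikM$. This matrix has determinant $k^2\ge(dJ/d\nu)^2$, as required.

Since $R$ fixes both $c$ and $J$, we have proved the following. *A sea with any angular spectrum $R\geq0$ of total intensity $I_b$ carries the profile $I_b+\delta I$ if and only if (22) and (23) hold. The solution is then unique.*

Condition (22) is the requirement $|U_1|^2\ge0$ of Ref. [1], for a soliton at rest. Condition (23) is the new one. If the sea consists of finitely many plane waves, its right-hand side vanishes and $r\equiv0$. In that case the stationary MSCs of Ref. [1] are the only solutions in this class.

## VI. Results for a Gaussian angular distribution

Take $R(\mu)=I_be^{-\mu^2/\Delta^2}/(\Delta\sqrt\pi)$. In terms of Dawson's integral $F(t)=e^{-t^2}\int_0^te^{y^2}dy$,

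$$\Lambda(k^2+i0)=s-\frac{2I_b}{k\Delta}F(k/\Delta)+i\,\frac{\sqrt\pi I_b}{k\Delta}\,e^{-k^2/\Delta^2},$$

and (23) becomes

$$\frac{|r|}{\sqrt{1-|r|^2}}\;\big|sk\Delta-2I_bF(k/\Delta)\big|\le\sqrt\pi\,I_b\,e^{-k^2/\Delta^2}.\tag{24}$$

Let $r$ be smooth, with compact support away from $k=0$ and $r(-k)=\overline{r(k)}$. If it is small enough, it satisfies (24). Inverse scattering [9] gives a rapidly decaying potential with this coefficient and no bound states. Thus *every Gaussian sea carries a family of stationary profiles that depends on an arbitrary function.*

These additional states need a particular illumination. Suppose that the waves incident from the left and from the right are mutually incoherent, with weights $n_1(E)$ and $n_2(E)$. Let $r$ refer to incidence from the right. As $x\to+\infty$, the oscillating part of $d\nu_x/dE$ is $2n_2\operatorname{Re}(re^{2ikx})$. On the other hand $-2ikg\simeq1+re^{2ikx}$, so by (21) it equals $\pi^{-1}\operatorname{Im}(\Lambda re^{2ikx})$. Hence $\Lambda r=2\pi in_2r$, and

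$$r(k)\operatorname{Re}\Lambda(k^2+i0)=0\quad\text{a.e.}\tag{25}$$

A similar argument selects reflectionless potentials in the Gross–Neveu model [15].

For the Gaussian, $\operatorname{Re}\Lambda$ is analytic and not identically zero, so $r\equiv0$. *With mutually incoherent incident waves, the stationary MSCs of Ref. [1] are the only short-range states on a Gaussian sea.* All other profiles require partial coherence between the incident waves $k$ and $-k$.

## VII. Humps and dips in a self-focusing medium

The threshold (20) can be evaluated for $\delta I=\pm a\,\mathrm{sech}^2(x/d)$, with $a>0$. Rescale to $d=1$, which multiplies intensities by $d^2$. For the potential $-\ell(\ell+1)\,\mathrm{sech}^2x$ it is known [16] that

$$\arcsin|r|=\arctan\frac{|\sin\pi\ell|}{\sinh\pi k}.$$

For real $\ell$ with fractional part $\tau$, this equals $2\sum_{n\ \rm odd}n^{-1}e^{-n\pi k}\sin n\pi\tau$. Integrating term by term gives

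$$\frac2\pi\int_0^\infty k\arcsin|r|\,dk=\frac4{\pi^3}\sum_{n\ \rm odd}\frac{\sin n\pi\tau}{n^3}=\frac{\tau(1-\tau)}2 .\tag{26}$$

For a barrier $\beta\,\mathrm{sech}^2x$ with $0<\beta\le1/4$, we have $-1/2\le\ell<0$, and (26) equals $\beta/2$. For all $\beta>0$, the quantity $|\sin\pi\ell|=\cos(\frac\pi2\sqrt{1-4\beta})$ is positive and analytic in $\beta$. So the integral is analytic in $\beta$, and it equals $\beta/2$ for every barrier.

For $s=+1$ a hump is a potential well, with $\ell(\ell+1)=2ad^2$ and $\ell>0$. It is stationary on some sea if and only if

$$I_bd^2\ge\tfrac12\tau(1-\tau).$$

The threshold vanishes at integer $\ell$, where the profile is an MSC. A background $I_b\ge1/(8d^2)$ is enough for humps of every height.

A dip is a barrier with $\beta=2ad^2$, and the condition is simply $a\le I_b$. In particular, *black profiles $I=I_b\tanh^2(x/d)$ of every width are stationary in a self-focusing medium.*

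## VIII. Dips and humps in a self-defocusing medium

The profile $\delta I$ at $s=+1$ and the profile $-\delta I$ at $s=-1$ induce the same waveguide. By (20), the minimum background in the defocusing case is larger by exactly $\kappa_1^2$.

A dip $-a\,\mathrm{sech}^2(x/d)$ is now a well, with $\ell(\ell+1)=2ad^2$ and $\kappa_1=\ell/d$. It is stationary on some sea if and only if

$$I_bd^2\ge\ell^2+\tfrac12\tau(1-\tau).$$

For $\ell\le1$ this reduces to $a\le I_b$, and for $\ell>1$ it is strictly stronger. Hence *the black profile $I_b\tanh^2(x/d)$ is stationary exactly when $d\le I_b^{-1/2}$.* The coherent dark soliton is the widest member of this family.

Reflectionless dips have a minimum width at fixed $I_b$ [1]. The corresponding bound $\kappa_1^2\le I_b$ survives in (20), but it no longer limits how narrow the dip can be.

Finally, a hump $+a\,\mathrm{sech}^2(x/d)$ is a barrier. It is stationary in a self-defocusing medium if and only if $a\le I_b$, whatever its width.

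## IX. Conclusions

We have classified the bounded stationary solutions of the multicomponent Kerr model for both signs of nonlinearity. Their intensity profiles are characterized by inequality (1), and the solutions are given by Eqs. (14) and (16) together with a free current. For localized profiles we obtained the exact minimum background (20), and the necessary and sufficient conditions (22) and (23) for a prescribed sea. These results include dark profiles in focusing media and bright profiles in defocusing media, and moving solitons can be added to any stationary state. We have not studied stability, which remains open for the reflecting states.
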